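\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tm}{\widetilde\mu}

\begin{document}
\setlength{\baselineskip}{13pt}

\title{A short proof of the spectral-gap limit for birth--death
processes with a strong Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a birth--death process with population scale $K$ whose
deterministic drift $V$ has stable equilibria $0$ and $x_2$, separated
by an unstable threshold $x_1$. Let $\rho_1(K)<\rho_2(K)$ be the lowest
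eigenvalues of its negative generator killed at extinction. Zhou
recently proved that
\[
\lim_{K\to\infty}\bigl(\rho_2(K)-\rho_1(K)\bigr)
=\min\{-V'(0),\,V'(x_1),\,-V'(x_2)\}.
\]
We give a short proof based on one explicit test function. The function
changes sign once, and a Taylor expansion shows that it satisfies a
pointwise inequality which bounds $\rho_2(K)$ from below. Its
restrictions to fixed neighborhoods of the equilibria are approximate
eigenvectors and give the upper bound. The argument needs no
localization formula, limiting operator, compactness of rescaled
eigenvectors, or estimate of the ground state. It also applies to $C^1$
rates that need not be monotone.
\end{abstract}

\tableofcontents

\section{Introduction}

Under a strong Allee effect, a population declines below a threshold
density and grows just above it \cite[Chapter~1]{CBG}. In a birth--death
model of such a population, the behavior before extinction is governed
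by the generator killed at $0$. The lowest eigenvalue $\rho_1(K)$ of the
negative generator is the parameter of the exponential extinction time
under the quasi-stationary law \cite[Proposition~2]{MV}. The
\emph{principal spectral gap} $\rho_2(K)-\rho_1(K)$ is the $L^2$
relaxation rate of the $Q$-process, the process conditioned never to die
out; see \cite[Theorem~3.1]{CV} for its construction.

Hou et~al.\ \cite[Theorem~A]{HYZ} obtain sharp asymptotics for
$\rho_1(K)$ as the population scale $K$ tends to infinity. Zhou
\cite[Theorem~A]{Zhou} shows that the gap converges to the smallest of
the three linearization rates of the deterministic equation. The purpose
of this paper is to prove Zhou's theorem by an elementary computation
with one test function.

\subsection{Model and assumptions}

For $K\ge1$, the process lives on $\{0,1,2,\ldots\}$, is absorbed at
$0$, and has birth and death rates
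\[
\lambda_n=n\tl(n/K),\qquad \mu_n=n\tm(n/K),\qquad n\ge1 .
\]
Put $b(x)=x\tl(x)$, $d(x)=x\tm(x)$ and $V=b-d$, so that
$\lambda_n=Kb(n/K)$ and $\mu_n=Kd(n/K)$. We assume the following.
\begin{enumerate}
\item[(B1)] The functions $\tl,\tm$ are positive and $C^1$ on
$[0,\infty)$, and $\tl(0)<\tm(0)$.
\item[(B2)] The function $\tl-\tm$ has exactly two zeros $0<x_1<x_2$,
and $V'(x_1)>0>V'(x_2)$.
\item[(B3)] $\tm(x)-\tl(x)\to\infty$ as $x\to\infty$.
\end{enumerate}
These conditions follow from hypotheses (A1)--(A3) of \cite{Zhou}.
Indeed, (B1) and (B2) are contained in (A1) and (A2). It is also assumed
there that $\tm$ is increasing, that
$\int_{x_2}^\infty dx/(x\tm(x))<\infty$, and that $\tl/\tm\to0$. The
first two properties force $\tm\to\infty$, and the third then gives (B3).

The reversible weights and the potential are
\[
\pi_n=\frac1{\mu_n}\prod_{j=1}^{n-1}\frac{\lambda_j}{\mu_j},
\qquad
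H(x)=\int_{x_2}^x\ln\frac{\tm(s)}{\tl(s)}\,ds .
\]
Thus $\lambda_n\pi_n=\mu_{n+1}\pi_{n+1}$, $H\in C^2$, and $d=be^{H'}$.
By (B1) and (B2),
\begin{equation}\label{eq:signs}
H'>0\ \text{ on }[0,x_1)\cup(x_2,\infty),\qquad
H'<0\ \text{ on }(x_1,x_2).
\end{equation}

\subsection{Main result}

For a real sequence $(f_n)_{n\ge0}$, set
\[
(L_Kf)_n=\lambda_n(f_{n+1}-f_n)+\mu_n(f_{n-1}-f_n),\qquad n\ge1 .
\]
The killed generator acts by this formula in $\ell^2(\pi)$, with the
boundary condition $f_0=0$. Its self-adjoint realization, the same as in
\cite{Zhou}, is recalled in Section~\ref{sec:variational}. The spectrum
of $-L_K$ consists of eigenvalues $0\le\rho_1(K)\le\rho_2(K)\le\cdots$.
Write $x_0=0$ and
\[
\gamma_0=-V'(0)=\tm(0)-\tl(0),\qquad
\gamma_1=V'(x_1),\qquad
\gamma_2=-V'(x_2),\qquad
\gamma_*=\min_i\gamma_i>0 .
\]

\begin{mainthm}[Limit of the principal spectral gap]\label{thm:main}
Under {\rm(B1)--(B3)}, $\rho_1(K)\to0$ and $\rho_2(K)\to\gamma_*$ as
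$K\to\infty$. In particular,
\[
\lim_{K\to\infty}\bigl(\rho_2(K)-\rho_1(K)\bigr)
=\min\bigl\{\tm(0)-\tl(0),\,V'(x_1),\,-V'(x_2)\bigr\}.
\]
\end{mainthm}

Since (A1)--(A3) imply (B1)--(B3), this contains \cite[Theorem~A]{Zhou}.

\subsection{Relation to earlier results and proof strategy}

For a repelling origin and one positive equilibrium, Chazottes et~al.\
\cite[Theorem~1.2 and Corollary~1.3]{CCM} find the limit of every
eigenvalue, and hence of the gap. They use approximate eigenvectors in
one direction and compactness of eigenvectors in the other. The proof in
\cite{Zhou}, the only earlier one we know for the bistable case, splits
the state space into five regions by IMS localization. It compares the
boundary region with a frozen chain, passes to harmonic oscillators at
$x_1$ and $x_2$ by compactness, and treats the tail by a Hardy-type
inequality. It then compares the global ground state with a local one,
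in order to keep track of orthogonality.

We work instead with the ratio $-L_Kf/f$. For an affine function $f$ of
$x=n/K$, the identity $L_Kf=Vf'$ is exact. The ratio is therefore close
to $\gamma_0$ near $0$ for $f=x$, and close to $\gamma_2$ near $x_2$ for
$f=x_2-x$. Near $x_1$, it is close to $\gamma_1$ for $f=e^{KH}$. We join
these three functions into one function $ge^{KS}$, where $S'$ lies
strictly between $0$ and $H'$ in the joining intervals. There the ratio
acquires a positive term of order $K$, which absorbs the cost of
joining. The ratio is then at least $\gamma_*-\varepsilon-o(1)$
everywhere. Because the function changes sign only once, this bounds
$\rho_2(K)$ from below, and no orthogonality condition appears.

The individual tools are classical. Bounding a first eigenvalue by such
a ratio goes back to Barta \cite{Barta}, and Chen \cite{Chen} develops
the method systematically for birth--death processes. Versions for
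higher eigenvalues rest on Sturm's comparison principle; see Gibara and
Hall \cite{GH} for Schr\"odinger operators, and Chen and Saloff-Coste
\cite[Section~3]{CS} for related bounds on finite chains. We derive the
version we need from the ground-state formula, which Frank et~al.\
\cite[Theorem~3.2]{FSW} give for Jacobi matrices and positive solutions.
That formula is applied to the frozen chain, with the linear function,
in \cite[Lemma~3.2]{Zhou}. The phases $S'=0$ and $S'=H'$ are the two WKB
modes of Assaf and Meerson \cite{AM}, and gaining positivity from an
intermediate phase is the mechanism of Agmon's estimates \cite{Agmon}.
Our upper bound uses approximate eigenvectors, as in \cite{CCM}, of the
WKB type studied by Klein and Rosenberger \cite{KR}. The contribution
here is the global test function, which yields both bounds. Apart from
the min--max principle and the spectral theorem, no outside result is
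used in the proof.

Section~\ref{sec:variational} gives the comparison principle, and
Section~\ref{sec:test} constructs the test function.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:discussion} comments on its consequences.

\section{Variational formulation and a comparison principle}
\label{sec:variational}

\subsection{Self-adjoint realization and reduction to two bounds}

Let $\|u\|^2=\sum_{n\ge1}\pi_nu_n^2$, and let $c_{00}$ be the space of
finitely supported real sequences with $u_0=0$. By detailed balance,
$-L_K$ is symmetric on $c_{00}$, with quadratic form
\begin{equation}\label{eq:form}
\begin{aligned}
\mathcal E_K(u)
&=\sum_{n\ge1}\pi_n(\lambda_n+\mu_n)u_n^2
  -2\sum_{n\ge1}\lambda_n\pi_nu_nu_{n+1}\\
&=\mu_1\pi_1u_1^2+\sum_{n\ge1}\lambda_n\pi_n(u_{n+1}-u_n)^2\ \ge\ 0 .
\end{aligned}
\end{equation}
We take the self-adjoint operator associated with the closure of this
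form. The min--max principle for a form core
\cite[Section~4.5]{Davies} says that if the numbers
\begin{equation}\label{eq:minmax}
\rho_j(K)=\inf_{\substack{E\subset c_{00}\\ \dim E=j}}\
\max_{\substack{u\in E\\ \|u\|=1}}\mathcal E_K(u)
\end{equation}
tend to infinity with $j$, then the operator has compact resolvent and
these are its eigenvalues, counted with multiplicity. We check this
condition after Lemma~\ref{lem:identity}. Expansion in an eigenbasis
then gives
\begin{equation}\label{eq:distance}
\min_{j\ge1}|\rho_j(K)-r|\le\frac{\|(L_K+r)u\|}{\|u\|},
\qquad r\in\mathbb R,\quad 0\ne u\in c_{00}.
\end{equation}

Theorem~\ref{thm:main} is the combination of the following two
statements, which are proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:lower}
We have $\liminf_{K\to\infty}\rho_2(K)\ge\gamma_*$.
\end{proposition}

\begin{proposition}\label{prop:upper}
We have $\rho_1(K)\to0$ and $\limsup_{K\to\infty}\rho_2(K)\le\gamma_*$.
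\end{proposition}

\subsection{The ground-state formula with one sign change}

In this subsection $K$ is fixed. The sequence $f$ below is not required
to be positive or to lie in $\ell^2(\pi)$.

\begin{lemma}[Ground-state formula]\label{lem:identity}
For every real sequence $f$ with $f_0=0$ and every $h\in c_{00}$,
\begin{equation}\label{eq:identity}
\mathcal E_K(fh)=\sum_{n\ge1}\pi_nf_n(-L_Kf)_n\,h_n^2
+\sum_{n\ge1}\lambda_n\pi_nf_nf_{n+1}(h_{n+1}-h_n)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=fh$ in the first line of \eqref{eq:form} and substitute
$-2h_nh_{n+1}=(h_{n+1}-h_n)^2-h_n^2-h_{n+1}^2$. The squared differences
give the second sum. By detailed balance and $f_0=0$, the remaining
coefficient of $h_n^2$ is
\[
\pi_nf_n\bigl((\lambda_n+\mu_n)f_n-\lambda_nf_{n+1}-\mu_nf_{n-1}\bigr)
=\pi_nf_n(-L_Kf)_n .\qedhere
\]
\end{proof}

Taking $f_n=n$ gives
$\mathcal E_K(u)\ge\sum_n(\tm-\tl)(n/K)\,\pi_nu_n^2$ on $c_{00}$. Every
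$j$-dimensional subspace contains a unit vector that vanishes for $n<j$.
Hence $\rho_j(K)\ge\inf_{n\ge j}(\tm-\tl)(n/K)$, which tends to infinity
with $j$ by (B3), as required above.

\begin{lemma}[Comparison principle]\label{lem:comparison}
Let $m\ge1$ and $r\in\mathbb R$. Suppose that $f_0=0$, that $f_n>0$ for
$1\le n<m$, that $f_m\ge0$, and that $f_n<0$ for $n>m$. If
\[
f_n(-L_Kf)_n\ge rf_n^2\qquad\text{for all }n\ge1,
\]
then $\rho_2(K)\ge r$.
\end{lemma}

\begin{proof}
Every two-dimensional subspace of $c_{00}$ contains a unit vector $u$
with $f_{m+1}u_m=f_mu_{m+1}$. Set $h_n=u_n/f_n$ for $n\ne0,m$, and
$h_m=h_{m+1}$. Then $u=fh$, also when $f_m=0$. In the second sum of
\eqref{eq:identity}, the term $n=m$ vanishes and all other terms are
nonnegative. Thus $\mathcal E_K(u)\ge r\sum_n\pi_nf_n^2h_n^2=r$, and
\eqref{eq:minmax} gives the claim.
\end{proof}

\section{Estimates for the test function}
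\label{sec:test}

Throughout this section, $\varepsilon\in(0,\gamma_*)$ is fixed. The
symbols $O(\cdot)$ and $o(\cdot)$ refer to $K\to\infty$ and may depend on
$\varepsilon$.

\subsection{Construction and expansion}

Define
\[
G_0(x)=-\frac{V(x)}{x},\qquad
G_1(x)=-\frac{b(x)+d(x)}2\,H''(x),\qquad
G_2(x)=-\frac{V(x)}{x-x_2},
\]
where $G_0$ and $G_2$ are extended by continuity. Since
$H''(x_1)=-V'(x_1)/b(x_1)$, we have $G_i(x_i)=\gamma_i$ for $i=0,1,2$.
Also $G_2\ge\tm-\tl$ on $(x_2,\infty)$, so $G_2(x)\to\infty$ as
$x\to\infty$.

Fix a smooth function $g$ on $[0,\infty)$, positive on $(0,x_2)$, with
\begin{equation}\label{eq:g}
g(x)=x\ \text{ near }0,\qquad
g(x)=1\ \text{ near }x_1,\qquad
g(x)=x_2-x\ \text{ near }[x_2,\infty).
\end{equation}
For $\delta>0$, let
\[
I_i=\{x\ge0:|x-x_i|\le\delta\}\quad(i=0,1,2),\qquad
I_\infty=[1/\delta,\infty).
\]
Choose $\delta$ so small that these four intervals are disjoint, that
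the formulas \eqref{eq:g} hold on $I_0$, $I_1$ and $I_2\cup I_\infty$
respectively, and that
\begin{equation}\label{eq:delta}
|G_i-\gamma_i|<\varepsilon\ \text{ on }I_i\quad(i=0,1,2),\qquad
G_2>\gamma_*\ \text{ on }I_\infty .
\end{equation}
Take a smooth function $\theta$ on $[0,\infty)$ with
\[
\theta=0\ \text{ on }I_0\cup I_2\cup I_\infty,\qquad
\theta=1\ \text{ on }I_1,\qquad
0<\theta<1\ \text{ elsewhere}.
\]
The test function is
\begin{equation}\label{eq:f}
f(x)=g(x)e^{KS(x)},\qquad S(x)=\int_0^x\theta(s)H'(s)\,ds,
\end{equation}
and we write $f_n=f(n/K)$. The functions $g$ and $S$ do not depend on
$K$, and $S\in C^2$.

\begin{lemma}[Pointwise expansion]\label{lem:expansion}
There are continuous functions $F,G$ on $[0,\infty)$, independent of
$K$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $F=0$ on $I_0\cup I_1\cup I_2\cup I_\infty$, and $F>0$
elsewhere.
\item[\rm(ii)] $G=G_i$ on $I_i$ for $i=0,1,2$, and $G=G_2$ on
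$I_\infty$.
\item[\rm(iii)] Uniformly in $n\ge1$,
\[
(-L_Kf)_n=\bigl(KF(n/K)+G(n/K)+o(1)\bigr)f_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\begin{align*}
F&=b(1-e^{S'})+d(1-e^{-S'}),\\
G&=-\bigl(be^{S'}-de^{-S'}\bigr)\frac{g'}g
   -\bigl(be^{S'}+de^{-S'}\bigr)\frac{S''}2
   \qquad(x\ne0,x_2).
\end{align*}

(i) Since $d=be^{H'}$ and $S'=\theta H'$,
\[
F=b\,\bigl(1-e^{-\theta H'}\bigr)\bigl(e^{H'}-e^{\theta H'}\bigr).
\]
One of the two brackets vanishes if $\theta\in\{0,1\}$. If $0<\theta<1$,
then $b>0$ and $H'\ne0$, and both brackets have the sign of $H'$.

(ii) On $I_1$ we have $g=1$ and $S'=H'$, so $G=G_1$. On the other three
intervals $S'=0$, so $G=-Vg'/g$. This equals $G_0$ on $I_0$ and $G_2$ on
$I_2\cup I_\infty$. In particular, $G$ extends continuously to $0$ and
$x_2$.

(iii) Let $x=n/K$ with $K$ large. Suppose first that $x<\delta/2$,
$|x-x_2|<\delta/2$, or $x>2/\delta$. Then $f$ is affine on
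$[x-1/K,x+1/K]$, so
\[
(-L_Kf)_n=-V(x)f'(x)=G(x)f(x),
\]
where both sides vanish if $x=x_2$. As $F(x)=0$, the formula holds with
no error. All other $x$ lie in a fixed compact set on which $g\ne0$.
Uniformly on that set, Taylor's formula gives
\[
\frac{f_{n\pm1}}{f_n}
=e^{\pm S'(x)}\left(1+\frac1K\Bigl(\frac{S''(x)}2\pm\frac{g'(x)}{g(x)}\Bigr)
+o\Bigl(\frac1K\Bigr)\right).
\]
Inserting this into
\[
\frac{(-L_Kf)_n}{f_n}
=Kb(x)\Bigl(1-\frac{f_{n+1}}{f_n}\Bigr)
+Kd(x)\Bigl(1-\frac{f_{n-1}}{f_n}\Bigr)
\]
gives $KF(x)+G(x)+o(1)$.
\end{proof}

\subsection{Restriction to a neighborhood of an equilibrium}

Let $\chi^i_n=\mathbf 1_{I_i}(n/K)$. Multiplying by $\chi^i$ creates
errors only at the ends of $I_i$, where they are exponentially small in
relative terms.

\begin{lemma}[Truncation]\label{lem:truncation}
Let either $v=f$ and $i\in\{0,1,2\}$, or $v\equiv1$ and $i=2$. For large
$K$, the sequence $u=\chi^iv$ is a nonzero element of $c_{00}$, and
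\[
\|L_Ku-\chi^iL_Kv\|=o(\|u\|).
\]
\end{lemma}

\begin{proof}
We treat $v=f$. For $v\equiv1$, replace $g$ by $1$ and $S$ by $0$
throughout. Uniformly for $n\ge1$ with $n/K$ bounded, a Riemann sum gives
\[
\ln\pi_n=-\ln\mu_n-\sum_{j=1}^{n-1}H'(j/K)
=K\bigl(H(0)-H(n/K)\bigr)+O(\ln K).
\]
With $\Phi=H(0)-H+2S$, it follows that
\begin{equation}\label{eq:weight}
\pi_ne^{2KS(n/K)}=e^{K\Phi(n/K)+O(\ln K)}.
\end{equation}
We have $\Phi'=-H'$ on $I_0\cup I_2$ and $\Phi'=H'$ on $I_1$. By
\eqref{eq:signs}, the maximum of $\Phi$ on $I_i$ is attained only at
$x_i$. So there is $c>0$ such that $\Phi\le\Phi(x_i)-c$ at the nonzero
endpoints of $I_i$.

At $n=\lceil Kx_i\rceil+1$ we have $|g(n/K)|\ge1/K$. This single term
and \eqref{eq:weight} give
\[
\|u\|^2\ge e^{K\Phi(x_i)+O(\ln K)}.
\]
On the other hand,
\[
(L_Ku-\chi^iL_Kv)_n
=\lambda_n(\chi^i_{n+1}-\chi^i_n)v_{n+1}
+\mu_n(\chi^i_{n-1}-\chi^i_n)v_{n-1}.
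\]
This vanishes except at four sites at most, for each of which $n/K$ is
within $1/K$ of a nonzero endpoint of $I_i$. At these sites
$\lambda_n,\mu_n=O(K)$ and $v_{n\pm1}=O(e^{KS(n/K)})$. Hence
\eqref{eq:weight} gives
\[
\|L_Ku-\chi^iL_Kv\|^2\le e^{K\Phi(x_i)-cK+O(\ln K)}.\qedhere
\]
\end{proof}

\section{Proof of the spectral-gap limit}
\label{sec:proof}

Fix $\varepsilon\in(0,\gamma_*)$, and let $f,F,G$ be as in
Section~\ref{sec:test}.

\subsection{Lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By \eqref{eq:delta} and Lemma~\ref{lem:expansion}(ii), the closed set
$\{G\le\gamma_*-\varepsilon\}$ does not meet
$I_0\cup I_1\cup I_2\cup I_\infty$. It is therefore compact, and $F$ is
bounded below on it by a positive constant. Since $F\ge0$ everywhere, we
obtain $KF+G\ge\gamma_*-\varepsilon$ on all of $[0,\infty)$ for large
$K$. By Lemma~\ref{lem:expansion}(iii), for large $K$,
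\[
f_n(-L_Kf)_n\ge(\gamma_*-2\varepsilon)f_n^2\qquad\text{for all }n\ge1 .
\]
The sequence $f$ has the signs required in Lemma~\ref{lem:comparison},
with $m=\lfloor Kx_2\rfloor$. Thus $\rho_2(K)\ge\gamma_*-2\varepsilon$
for large $K$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Upper bound and conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
First take $v\equiv1$ and $u=\chi^2$. Since $L_Kv=0$,
Lemma~\ref{lem:truncation} gives $\|L_Ku\|=o(\|u\|)$. By
\eqref{eq:distance} with $r=0$, we get $\rho_1(K)\to0$.

Next choose $i$ with $\gamma_i=\gamma_*$, and take $u=\chi^if$. On $I_i$
we have $F=0$ and $|G-\gamma_*|<\varepsilon$. Lemmas~\ref{lem:expansion}
and~\ref{lem:truncation} therefore give
\[
\|(L_K+\gamma_*)u\|\le\|\chi^i(L_K+\gamma_*)f\|+o(\|u\|)
\le(\varepsilon+o(1))\|u\| .
\]
By \eqref{eq:distance}, some eigenvalue lies within $\varepsilon+o(1)$ of
$\gamma_*$. For large $K$ it is not $\rho_1(K)$, because $\rho_1(K)\to0$
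and $\varepsilon<\gamma_*$. Hence
$\rho_2(K)\le\gamma_*+\varepsilon+o(1)$, and $\varepsilon$ is arbitrary.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together prove
Theorem~\ref{thm:main}.

\section{Consequences and discussion}
\label{sec:discussion}

Under the hypotheses of \cite{Zhou}, the negative generator of the
$Q$-process is unitarily equivalent to $-L_K-\rho_1(K)$
\cite[Section~5.1]{Zhou}. Theorem~\ref{thm:main} thus recovers
\cite[Corollary~B]{Zhou}: the $L^2$ gap of that process tends to
$\gamma_*$, and its optimal Poincar\'e constant tends to $1/\gamma_*$.
The separation of time scales in \cite[Corollary~C]{Zhou} follows as it
does there, by adding the asymptotics of $\rho_1(K)$ from
\cite[Theorem~A]{HYZ}.

The proof of Proposition~\ref{prop:upper} produces an eigenvalue near
$\gamma_i$ for each $i$, whether or not $\gamma_i$ is the minimum. So
each of the three rates lies at distance $o(1)$ from the spectrum. Our
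argument does not reprove the quantitative localization of the ground
state in \cite[Lemma~3.6(iii)]{Zhou}, which it does not need, and it
does not settle the conjecture on higher eigenvalues in
\cite[Section~5.3]{Zhou}.

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton
University Press, 1982.

\bibitem{AM}
M.~Assaf and B.~Meerson, Extinction of metastable stochastic
populations, \emph{Phys. Rev. E} \textbf{81} (2010), 021116.

\bibitem{Barta}
J.~Barta, Sur la vibration fondamentale d'une membrane,
\emph{C. R. Acad. Sci. Paris} \textbf{204} (1937), 472--473.

\bibitem{CV}
N.~Champagnat and D.~Villemonais, Exponential convergence to
quasi-stationary distribution and $Q$-process, \emph{Probab. Theory
Related Fields} \textbf{164} (2016), 243--283.

\bibitem{CCM}
J.-R.~Chazottes, P.~Collet and S.~M\'el\'eard, Large population limit of
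the spectrum of killed birth-and-death processes, \emph{J. Funct. Anal.}
\textbf{285} (2023); arXiv:2204.10748.

\bibitem{CS}
G.-Y.~Chen and L.~Saloff-Coste, Spectral computations for birth and
death chains, \emph{Stochastic Process. Appl.} \textbf{124} (2014);
arXiv:1305.0353.

\bibitem{Chen}
M.-F.~Chen, Speed of stability for birth--death processes,
\emph{Front. Math. China} \textbf{5} (2010); arXiv:1004.4407.

\bibitem{CBG}
F.~Courchamp, L.~Berec and J.~Gascoigne, \emph{Allee Effects in Ecology
and Conservation}, Oxford University Press, 2008.

\bibitem{Davies}
E.~B.~Davies, \emph{Spectral Theory and Differential Operators},
Cambridge University Press, 1995.

\bibitem{FSW}
R.~L.~Frank, B.~Simon and T.~Weidl, Eigenvalue bounds for perturbations
of Schr\"odinger operators and Jacobi matrices with regular ground
states, \emph{Comm. Math. Phys.} \textbf{282} (2008); arXiv:0707.0998.

\bibitem{GH}
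R.~Gibara and R.~L.~Hall, Potential envelope theory and the local energy
theorem, arXiv:1905.08852 (2019).

\bibitem{HYZ}
T.~Hou, K.~Yan and D.~Zhou, Quasi-stationary distributions and sharp
metastable asymptotics for birth--death processes with a strong Allee
effect, arXiv:2609.31807 (2026).

\bibitem{KR}
M.~Klein and E.~Rosenberger, Asymptotic eigenfunctions for a class of
difference operators, \emph{Asymptot. Anal.} \textbf{73} (2011);
arXiv:1702.00965.

\bibitem{MV}
S.~M\'el\'eard and D.~Villemonais, Quasi-stationary distributions and
population processes, \emph{Probab. Surv.} \textbf{9} (2012), 340--410.

\bibitem{Zhou}
D.~Zhou, The principal spectral gap for birth--death processes with a
strong Allee effect, arXiv:2609.31808 (2026).

\end{thebibliography}

\end{document}
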